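\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\psum}[2]{\Bigl(\sum_a\abs{#2}^{#1}\Bigr)^{1/#1}}
\newcommand{\pnorm}[2]{\Bigl\lVert\psum{#1}{#2}\Bigr\rVert}
\DeclareMathOperator*{\Ave}{Ave}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

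\title[Classification of mixed-norm Lebesgue spaces]
{A short proof of the isomorphic classification of mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ansorena and Bello that classifies the
spaces $L_q(L_p)$, $1\le p,q\le\infty$, up to isomorphism. It rests on one
elementary lemma, valid for all exponents, that removes the inner variable of a
mixed norm. The argument also shows that $\ell_p$ is not isomorphic to a
complemented subspace of $L_1(L_r)$ when $2<p<r<\infty$, which answers a question
of the same authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}\noindent
A mixed-norm space is built from two exponents, and it is natural to ask whether
its linear topological structure determines them. For the matrix spaces
$\ell_q(\ell_p)$, $1\le p,q\le\infty$, it does. This result goes back to
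Pe{\l}czy\'nski, and a complete proof was published by Cembranos and Mendoza
\cite{CM}. Albiac and Ansorena \cite{AA} then classified the spaces
$(\bigoplus_n\ell_p^n)_{\ell_q}$. For the Bochner spaces $L_q(L_p)$ over the unit
interval, the problem was solved by Ansorena and Bello, who went on to study a
larger family of mixed-norm spaces in \cite{AB2}.

\begin{theoremintro}[\cite{AB}]\label{thm:main}
Given $p,q,r,s\in[1,\infty]$, we have $L_q(L_p)\simeq L_s(L_r)$ precisely in the
following two cases:
\begin{itemize}
\item $(p,q)=(r,s)$;
\item $1<q=s<\infty$ and $\{p,r\}=\{2,q\}$.
\end{itemize}
\end{theoremintro}

The proof in \cite{AB}, the only one we know of, moves back and forth between
$L_q(L_p)$ and the spaces $\ell_q^n(\ell_p^n)$. This takes duality for Bochner
spaces, local reflexivity, complementation in the bidual, and the description of
ultrapowers due to Levy and Raynaud \cite{LR}. Most pairs of exponents are then
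separated by a study of unconditional basic sequences, and the remaining ones by
the theorems of Bourgain, Casazza, Lindenstrauss and Tzafriri \cite{BCLT} on
uniqueness of unconditional bases. A variant outlined in \cite{AB} replaces part
of this work with embedding theorems of Raynaud \cite{Ray}.

The aim of this note is to prove Theorem~\ref{thm:main}, for real or complex
scalars, with none of these tools. We use only the textbook facts recalled in
Section~\ref{sec:prelim}, and we go through the following finite-dimensional
result.

\begin{theoremintro}\label{thm:local}
Let $p,q,r,s\in[1,\infty]$, and suppose that the spaces $\ell_q^n(\ell_p^n)$,
$n\in\NN$, are uniformly complemented in $L_s(L_r)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} If $p\ne2$, then $(p,q)$ is one of the pairs $(r,r)$, $(r,s)$,
$(s,s)$.
\item\label{it:b} In any case, $q\in\{2,r,s\}$.
\end{enumerate}
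\end{theoremintro}

The idea is to replace complementation with a pair of lattice inequalities that
involve an auxiliary exponent $t$. By Khintchine's inequality, they hold in
$L_s(L_r)$ with $t=2$. If $p\ne t$, we can discard the innermost variable, and the
exponent of that variable becomes the new $t$. Thus we try to take the two steps
\[
\bigl(L_s(L_r),\ t=2\bigr)\ \xrightarrow{\ p\ne2\ }\
\bigl(L_s,\ t=r\bigr)\ \xrightarrow{\ p\ne r\ }\
\bigl(\RR,\ t=s\bigr),
\]
and in $\RR$ the inequalities say that $p=q=s$. The same lemma performs both
steps, and it treats the exponents $1$ and $\infty$ like any others.

Several ingredients come from earlier work. The choice of $\ell_q^n(\ell_p^n)$ as
test spaces and the plan of making vectors disjoint are taken from \cite{AB},
whose Sections~2 and~3 yield most of Theorem~\ref{thm:local} for finite
exponents. The alternative between Hilbertian and disjoint behaviour originates
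with Kadets and Pe{\l}czy\'nski \cite{KP}, and the square function estimate in
Lemma~\ref{lem:start} is the easy half of a theorem of Maurey (see
\cite[Theorem~1.d.6]{LT}). The closest precedent we know for our main lemma is due
to Casazza and Kalton \cite[Theorem~3.4]{CK}: in a nonatomic order-continuous
lattice, a complemented unconditional basic sequence that is lattice
anti-Euclidean is equivalent to a complemented disjoint sequence. Choosing a random
submatrix to make off-diagonal entries small is a standard device, and so is
formula \eqref{eq:z}. Our contribution is to let the exponent $t$ vary, which makes
the disjointification repeatable, and to observe that these two devices suffice to
carry it out.

Section~\ref{sec:prelim} fixes the notation and gathers the classical facts we
need. Section~\ref{sec:systems} contains the main lemma, and
Theorems~\ref{thm:local} and~\ref{thm:main} are proved in Section~\ref{sec:proof}.
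In Section~\ref{sec:lp} we answer the question on complemented copies of $\ell_p$
raised in \cite{AB}.

\section{Background on \texorpdfstring{$L_q(L_p)$}{Lq(Lp)}-spaces}
\label{sec:prelim}\noindent
For a probability measure $\mu$ and a Banach space $\XX$, we let $L_q(\mu,\XX)$
be the usual Bochner space of strongly measurable functions. We omit $\mu$ when it
is Lebesgue measure on $[0,1]$. We put $I_n=\{1,\dots,n\}^2$ and view
$\ell_q^n(\ell_p^n)$ as the space of matrices $\lambda=(\lambda_a)_{a\in I_n}$
with the norm
\[
\norm{\lambda}_{p,q}
=\Bigl(\sum_{i=1}^n\Bigl(\sum_{j=1}^n\abs{\lambda_{i,j}}^p\Bigr)^{q/p}\Bigr)^{1/q}.
\]
Its unit vectors and coordinate functionals are $e_a$ and $e_a^*$. Throughout,
$1/\infty=0$, and an $\ell_\infty$-sum is a maximum.

\subsection{Complemented subspaces}
We write $\XX\trianglelefteq\YY$ if there are bounded operators
$J\colon\XX\to\YY$ and $P\colon\YY\to\XX$ with $PJ=\Id_\XX$. A sequence of spaces
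is \emph{uniformly complemented} in $\YY$ if each of its terms admits such
operators, with a common bound on their norms.

Let $A_1,\dots,A_n$ be a partition of $[0,1]$ into intervals of length $1/n$. The
contractions
\[
(x_i)_{i=1}^n\mapsto n^{1/q}\sum_{i=1}^n x_i\chi_{A_i},
\qquad
f\mapsto\Bigl(n^{1-1/q}\int_{A_i}f\Bigr)_{i=1}^n
\]
show that $\ell_q^n(\XX)\trianglelefteq L_q(\XX)$. Moreover,
$\XX\trianglelefteq\YY$ implies $L_q(\XX)\trianglelefteq L_q(\YY)$, with the same
bounds. Hence $L_p\trianglelefteq L_q(L_p)$, $L_q\trianglelefteq L_q(L_p)$, and
\begin{equation}\label{eq:blocks}
(\ell_q^n(\ell_p^n))_{n=1}^\infty
\text{ is uniformly complemented in }L_q(L_p).
\end{equation}

\subsection{Real and complex scalars}
Cutting $[0,1]$ in half shows that $L_q(\XX)$ is isomorphic to its square. So the
complex space $L_q(L_p)$ is isomorphic, over $\RR$, to the real one. Also, taking
real parts is a contractive projection from the complex space
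$\ell_q^n(\ell_p^n)$ onto the real one. Finally, a real isomorphism extends to the
complexifications. The complex versions of Theorems~\ref{thm:main}
and~\ref{thm:local} therefore follow from the real ones, and from now on scalars
are real.

\subsection{Lattice structure}
The space $L_s(\mu,L_r)$ is a Banach lattice under the pointwise order. If $(f_a)$
is a finite family in it and $1\le t\le\infty$, then $(\sum_a\abs{f_a}^t)^{1/t}$,
computed pointwise, belongs to it as well. Indeed, this operation is Lipschitz on
tuples of elements of $L_r$, so it preserves strong measurability.

Such expressions make sense in every Banach lattice $\XX$, and in particular in
dual lattices. Inequalities between continuous positively homogeneous functions of
finitely many real variables remain true for elements of $\XX$
\cite[Theorem~1.d.1]{LT}. Thus Khintchine's inequality gives
$(\sum_a\abs{f_a}^2)^{1/2}\le
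\kappa\Ave_{\varepsilon_a=\pm1}\abs{\sum_a\varepsilon_af_a}$
with an absolute constant $\kappa$, and so
\begin{equation}\label{eq:Kh}
\pnorm{2}{f_a}\le
\kappa\max_{\varepsilon_a=\pm1}\Bigl\lVert\sum_a\varepsilon_af_a\Bigr\rVert,
\qquad f_a\in\XX.
\end{equation}
We also need the Cauchy--Schwarz inequality for Banach lattices
\cite[Proposition~1.d.2]{LT}: for finite families $(f_a)$ in $\XX$ and $(f_a^*)$
in $\XX^*$,
\begin{equation}\label{eq:CS}
\sum_a f_a^*(f_a)\le\pnorm{2}{f_a^*}\,\pnorm{2}{f_a}.
\end{equation}

\subsection{The exceptional isomorphism}
The next result is classical, and we recall its proof.

\begin{proposition}\label{prop:exception}
Let $1\le q\le\infty$. Then $L_q(L_2)\simeq L_q(L_q)$ if and only if
$1<q<\infty$.
\end{proposition}

\begin{proof}
For $q<\infty$ we have $L_q(L_q)=L_q([0,1]^2)\simeq L_q$. If $1<q<\infty$, then
$L_2\trianglelefteq L_q$ \cite[Proposition~6.4.2]{AK}, whence
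\[
L_q(L_2)\trianglelefteq L_q(L_q)\simeq L_q\trianglelefteq L_q(L_2).
\]
By Pe{\l}czy\'nski's decomposition method \cite[Theorem~2.2.3]{AK}, two spaces
that are complemented in each other and isomorphic to their squares are
isomorphic.

The unit ball of the Banach lattice $L_\infty(L_\infty)$ is the order interval
$[-1,1]$, so this space is isometric to some $C(K)$ by Kakutani's theorem
\cite[Theorem~1.b.6]{LT}. Both $L_1$ and $C(K)$ have the Dunford--Pettis property,
and so their complemented reflexive subspaces are finite-dimensional (see
\cite[Section~5.4]{AK}). Since $L_2\trianglelefteq L_q(L_2)$, the isomorphism
fails for $q\in\{1,\infty\}$.
\end{proof}

\section{Positive systems in \texorpdfstring{$L_s(L_r)$}{Ls(Lr)}}
\label{sec:systems}\noindent
In this section $p,q,r,s,t$ are arbitrary elements of $[1,\infty]$. The following
definition records what is left of a complemented copy of $\ell_q^n(\ell_p^n)$
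after we take absolute values. It does not ask for biorthogonality.

\begin{definition}
Let $\XX$ be a Banach lattice. A \emph{$t$-system} for $\ell_q^n(\ell_p^n)$ in
$\XX$, with constant $C$, is a family $(x_a,x_a^*)_{a\in I_n}$ of positive vectors
$x_a\in\XX$ and positive functionals $x_a^*\in\XX^*$ such that
\begin{align}
x_a^*(x_a)&\ge1, && a\in I_n,\tag{S1}\label{S1}\\
\pnorm{t}{\lambda_ax_a}&\le C\norm{\lambda}_{p,q},
&& \lambda\in\RR^{I_n},\tag{S2}\label{S2}\\
\norm{(x_a^*(f_a))_a}_{p,q}&\le C\pnorm{t}{f_a},
&& (f_a)\in\XX^{I_n}.\tag{S3}\label{S3}
\end{align}
The pair $(p,q)$ is \emph{$t$-represented} in $\XX$ if such systems exist for all
$n\in\NN$, with $C$ independent of $n$.
\end{definition}

Families with a single nonzero term show that $\norm{x_a}\le C$ and
$\norm{x_a^*}\le C$. More generally, \eqref{S2} and \eqref{S3} pass to any subset
of the indices, since we may take $\lambda_a=0$ and $f_a=0$ outside it. For
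instance, a column of $\ell_q^{n^2}(\ell_p^{n^2})$ spans
$\ell_q^{n^2}=\ell_q^n(\ell_q^n)$. Therefore,
\begin{equation}\label{eq:column}
\text{if $(p,q)$ is $t$-represented in $\XX$, then so is $(q,q)$.}
\end{equation}

\begin{lemma}\label{lem:start}
If the spaces $\ell_q^n(\ell_p^n)$, $n\in\NN$, are uniformly complemented in a
Banach lattice $\XX$, then $(p,q)$ is $2$-represented in $\XX$.
\end{lemma}

\begin{proof}
Let $J\colon\ell_q^n(\ell_p^n)\to\XX$ and $P\colon\XX\to\ell_q^n(\ell_p^n)$ have
norm at most $K$ and satisfy $PJ=\Id$. Put $x_a=\abs{Je_a}$ and
$x_a^*=\abs{P^*e_a^*}$. Then $x_a^*(x_a)\ge e_a^*(PJe_a)=1$. Changes of signs do
not affect the norm of $\ell_q^n(\ell_p^n)$ or that of its dual. So \eqref{eq:Kh},
applied to the vectors $\lambda_aJe_a$, gives \eqref{S2} with $C=\kappa K$.
Likewise, if $(\gamma_a)$ lies in the unit ball of the dual of
$\ell_q^n(\ell_p^n)$, then \eqref{eq:CS}, followed by \eqref{eq:Kh} for the
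vectors $\gamma_aP^*e_a^*$ of $\XX^*$, gives
\[
\sum_a\gamma_ax_a^*(f_a)\le\kappa K\pnorm{2}{f_a}.
\]
Taking the supremum over $(\gamma_a)$ yields \eqref{S3}.
\end{proof}

We come to the main lemma.

\begin{lemma}\label{lem:main}
Let $\mu$ be a probability measure. If $(p,q)$ is $t$-represented in
$L_s(\mu,L_r)$ and $p\ne t$, then $(p,q)$ is $r$-represented in $L_s(\mu)$.
\end{lemma}

\begin{proof}
Let $C$ be the constant in the hypothesis, and let $\delta=\abs{1/p-1/t}>0$. Given
$n\in\NN$, choose $N\in\NN$ with $n^4C^2N^{-\delta}\le1/2$, and take a $t$-system
$(x_c,x_c^*)_{c\in I_{nN}}$ for $\ell_q^{nN}(\ell_p^{nN})$ in $L_s(\mu,L_r)$ with
constant $C$.

\smallskip\noindent
\emph{Step 1: we select a subsystem with small off-diagonal terms.}
For $a=(i,j)\in I_n$ set
\[
B_a=\{(i,k)\colon (j-1)N<k\le jN\}\subseteq I_{nN}.
\]
These sets are pairwise disjoint, and $B_a$ consists of $N$ entries of the $i$th
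row. Consider the averages
\[
m_a=\frac1N\sum_{c\in B_a}x_c,\qquad m_a^*=\frac1N\sum_{c\in B_a}x_c^*.
\]
Both have norm at most $C$. In addition, H\"older's inequality, \eqref{S2} and
\eqref{S3} give, for every $f\in L_s(\mu,L_r)$,
\begin{align*}
\norm{m_a}
&\le N^{-1/t}\Bigl\lVert\Bigl(\sum_{c\in B_a}x_c^t\Bigr)^{1/t}\Bigr\rVert
\le CN^{1/p-1/t},\\
\abs{m_a^*(f)}
&\le N^{-1/p}\Bigl(\sum_{c\in B_a}\abs{x_c^*(f)}^p\Bigr)^{1/p}
\le CN^{1/t-1/p}\norm{f}.
\end{align*}
One of the two exponents on the right is $-\delta$. Hence
$m_a^*(m_b)\le C^2N^{-\delta}$ for all $a,b\in I_n$.

Choose $\sigma(a)\in B_a$ uniformly at random, independently for $a\in I_n$, and
put $y_a=x_{\sigma(a)}$ and $y_a^*=x_{\sigma(a)}^*$. If $a\ne b$, the expected
value of $y_a^*(y_b)$ is $m_a^*(m_b)$. So we can fix $\sigma$ for which
\begin{equation}\label{eq:offdiag}
\sum_{\substack{a,b\in I_n\\ a\ne b}}y_a^*(y_b)\le n^4C^2N^{-\delta}\le\frac12.
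\end{equation}
The map $\sigma$ is one-to-one and keeps every index in its row. Therefore
$(y_a,y_a^*)_{a\in I_n}$ is a $t$-system for $\ell_q^n(\ell_p^n)$ with
constant~$C$.

\smallskip\noindent
\emph{Step 2: we make the vectors disjoint.}
Define
\begin{equation}\label{eq:z}
z_a=\Bigl(y_a-\sum_{b\ne a}y_b\Bigr)^+,\qquad a\in I_n.
\end{equation}
Then $0\le z_a\le y_a$, and $z_a\wedge z_b\le(y_a-y_b)^+\wedge(y_b-y_a)^+=0$
whenever $a\ne b$. By positivity, \eqref{S1} and \eqref{eq:offdiag},
\[
y_a^*(z_a)\ge y_a^*(y_a)-\sum_{b\ne a}y_a^*(y_b)\ge\frac12.
\]

\smallskip\noindent
\emph{Step 3: we remove the inner variable.}
Write $z_a=u_aw_a$, where
\[
u_a(\omega)=\norm{z_a(\omega)}_{L_r},\qquad
w_a(\omega)=\frac{z_a(\omega)}{u_a(\omega)},
\]
and $w_a(\omega)=0$ if $u_a(\omega)=0$. Thus $u_a\in L_s(\mu)$, and $w_a$ is
strongly measurable. For almost every $\omega$, the vectors $w_a(\omega)$ are
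disjoint positive elements of the unit ball of $L_r$. On disjoint functions the
pointwise $\ell_t$-sum and $\ell_r$-sum agree. Consequently, for all
$g_a\in L_s(\mu)$,
\begin{equation}\label{eq:swap}
\pnorm{t}{g_aw_a}_{L_s(\mu,L_r)}\le\pnorm{r}{g_a}_{L_s(\mu)},
\end{equation}
with equality if each $g_a$ vanishes wherever $u_a$ does.

Define positive functionals on $L_s(\mu)$ by $u_a^*(g)=2y_a^*(gw_a)$. We check
that $(u_a,u_a^*)_{a\in I_n}$ is an $r$-system with constant $2C$. First,
$u_a^*(u_a)=2y_a^*(z_a)\ge1$. Next, by the case of equality in \eqref{eq:swap},
the bound $0\le z_a\le y_a$, and \eqref{S2} for $(y_a)$,
\[
\pnorm{r}{\lambda_au_a}=\pnorm{t}{\lambda_az_a}\le C\norm{\lambda}_{p,q}.
\]
Finally, by \eqref{S3} for $(y_a^*)$ and \eqref{eq:swap},
\[
\norm{(u_a^*(g_a))_a}_{p,q}\le2C\pnorm{t}{g_aw_a}\le2C\pnorm{r}{g_a}.
\]
The constant $2C$ does not depend on $n$, so the proof is complete.
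\end{proof}

\begin{corollary}\label{cor:scalar}
If $(p,q)$ is $r$-represented in $L_s$, then $p=r$ or $p=q=s$.
\end{corollary}

\begin{proof}
Suppose that $p\ne r$. If $\mu$ is the probability measure on a one-point set,
then $L_1(\mu,L_s)=L_s$ and $L_1(\mu)=\RR$. So Lemma~\ref{lem:main} shows that
$(p,q)$ is $s$-represented in $\RR$, say with constant $C$. Now $x_a$ and $x_a^*$
are numbers in $[0,C]$ whose product is at least $1$, so both are at least $1/C$.
From \eqref{S2}, and from \eqref{S3} with $f_a=\lambda_a$, we get
\[
C^{-2}\norm{\lambda}_{p,q}\le\psum{s}{\lambda_a}\le C^2\norm{\lambda}_{p,q},
\qquad\lambda\in\RR^{I_n},\ n\in\NN.
\]
Taking for $\lambda$ the indicator function of a row and letting $n\to\infty$
gives $p=s$. The indicator function of a column gives $q=s$.
\end{proof}

\section{Classifying the \texorpdfstring{$L_q(L_p)$}{Lq(Lp)}-spaces}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
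Suppose that $p\ne2$. By Lemmas~\ref{lem:start} and~\ref{lem:main}, $(p,q)$ is
$r$-represented in $L_s$. By \eqref{eq:column}, so is $(q,q)$.
Corollary~\ref{cor:scalar} gives $p=r$ or $p=q=s$ when applied to the first pair,
and $q\in\{r,s\}$ when applied to the second. This proves \ref{it:a}.

For any $p$, the space $\ell_q^n(\ell_q^n)$ is contractively complemented in
$\ell_q^{n^2}(\ell_p^{n^2})$, as the span of a column. Hence the pair $(q,q)$ also
satisfies the hypothesis of the theorem. Applying \ref{it:a} to it, we find that
$q=2$ or $q\in\{r,s\}$, which is \ref{it:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the two cases listed, the spaces are isomorphic by
Proposition~\ref{prop:exception}. Conversely, suppose that
$L_q(L_p)\simeq L_s(L_r)$ and $(p,q)\ne(r,s)$. By \eqref{eq:blocks},
Theorem~\ref{thm:local} applies both as stated and with the two pairs
interchanged. Part~\ref{it:a} gives
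\[
p\in\{2,q\},\qquad r\in\{2,s\}.
\]
Part~\ref{it:b} then gives $q\in\{2,s\}$ and $s\in\{2,q\}$, which forces $q=s$.
Thus $p$ and $r$ are distinct elements of $\{2,q\}$, that is, $\{p,r\}=\{2,q\}$.
Our assumption now reads $L_q(L_2)\simeq L_q(L_q)$, and
Proposition~\ref{prop:exception} shows that $1<q<\infty$.
\end{proof}

\section{Complemented copies of \texorpdfstring{$\ell_p$}{lp} in
\texorpdfstring{$L_s(L_r)$}{Ls(Lr)}-spaces}\label{sec:lp}\noindent
In \cite[Section~5]{AB}, the exponents $p$ with $\ell_p\trianglelefteq L_s(L_r)$
are determined except when $s=1$ and $2<r<\infty$, or $s=\infty$ and $1<r<2$. That
section ends by asking whether $\ell_p\trianglelefteq L_1(L_r)$ for
$2<p<r<\infty$. The next result covers the missing cases and shows that the answer
is negative.

\begin{corollary}
Let $1<r<\infty$ and $p,s\in[1,\infty]$. Then $\ell_p\trianglelefteq L_s(L_r)$ if
and only if $p\in\{2,r,s\}$.
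\end{corollary}

\begin{proof}
The spaces $\ell_p^n(\ell_p^n)$ are uniformly complemented in $\ell_p$, so the
condition is necessary by Theorem~\ref{thm:local}\ref{it:b}. It is sufficient
because $\ell_2\trianglelefteq L_r$, $\ell_r\trianglelefteq L_r$ and
$\ell_s\trianglelefteq L_s$, while both $L_r$ and $L_s$ are complemented in
$L_s(L_r)$.
\end{proof}

\end{document}
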